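\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\K}{\mathcal K^n}
\newcommand{\Pol}{\mathcal P^n}
\newcommand{\X}{\mathcal X}
\newcommand{\Hd}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Automatic continuity of valuations]{Automatic continuity of valuations on convex bodies and a generic Hadwiger theorem}
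\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Borel measurable, rigid motion invariant valuation on convex bodies is bounded on bounded sets and coincides with a linear combination of the intrinsic volumes outside a meagre set. We also show that the conclusion of Hadwiger's theorem holds everywhere as soon as the valuation is continuous at a single body of positive affine surface area, such as the ball, and that no other body has this property. The groups of isometries for which continuity at one body propagates are determined as well. The proofs rest on a decomposition of the difference of two nearby convex bodies into a controlled number of small caps.
\end{abstract}

\maketitle

\section{Introduction}

Hadwiger's theorem \cite{Had} identifies the continuous, rigid motion invariant valuations on the space $\K$ of convex bodies with the linear combinations of the intrinsic volumes $V_0,\dots,V_n$. Alesker \cite{Ale} showed that finite dimensionality persists when $SO(n)$ is replaced by any compact group acting transitively on the sphere, and versions of Hadwiger's theorem for spherical and hyperbolic space have recently been obtained \cite{KnoS,KnoH,WW}. These results assume continuity at every point of the domain, and one would like to know how much of that assumption is needed.

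The model for such a question is Cauchy's functional equation. An additive function on $\R$ is linear if it is continuous at one point, or bounded on an interval, or measurable (see \cite{Kuc}). Ib\'a\~nez-Marcos, Tradacete and Villanueva \cite{IMTV} proposed to look for theorems of this kind in valuation theory. They established one for translation invariant valuations on parallelotopes, and deduced that boundedness can replace continuity in Hadwiger's characterization of volume. Later, Knoerr \cite{Kno} proved that Borel measurability suffices for Hadwiger's theorem on polytopes, answering a question from \cite{MS}.

On the whole of $\K$ the direct analogue of these results is false. Several bounded discontinuous valuations are exhibited in \cite{IMTV}, and the affine surface area $\Omega$ is a classical one which is also Borel and rigid motion invariant. The classifications that allow for such examples, due to Ludwig in the plane \cite{Lud} and to Ludwig and Reitzner under $SL(n)$ invariance \cite{LR}, assume upper semicontinuity.

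In this article we show that automatic continuity does hold on $\K$, in two forms. Throughout, $n\ge2$. Our main result makes no continuity assumption.

\begin{theorem}\label{t:generic}
Let $V:\K\to\R$ be a Borel measurable, rigid motion invariant valuation. Then $V$ is bounded on bounded sets, and there are unique $c_0,\dots,c_n\in\R$ such that
\[
V(K)=\sum_{k=0}^n c_kV_k(K)
\]
for all $K$ outside a meagre subset of $\K$.
\end{theorem}

The polytopes form a meagre set, so Knoerr's theorem does not give the values of $V$ at typical bodies. In fact, the constants $c_k$ may differ from those that describe $V$ on polytopes (Section \ref{S:negative}). Theorem \ref{t:generic} also complements the discovery in \cite{IMTV} that all degrees of homogeneity in $[0,n-1]$ occur: a Borel, rigid motion invariant valuation of non-integer degree must vanish outside a meagre set.

The second form concerns continuity at one point, and requires no measurability. Given a subgroup $G$ of $O(n)$, not necessarily closed, we call a valuation \emph{$G$-invariant} if it is invariant under $G$ and under all translations.

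\begin{theorem}\label{t:point}
Let $G$ be a subgroup of $O(n)$ and let $K_0\in\K$. The following are equivalent:
\begin{itemize}
\item[(1)] Every $G$-invariant valuation on $\K$ that is continuous at $K_0$ is continuous.
\item[(2)] The orbits of $G$ in $\Sp$ are dense, and $\Omega(K_0)>0$.
\end{itemize}
In particular, a rigid motion invariant valuation that is continuous at the unit ball is a linear combination of the intrinsic volumes.
\end{theorem}

In the same way, continuity at the ball is enough in Alesker's finiteness theorem. The boundedness assertion of Theorem \ref{t:generic} needs much less symmetry.

\begin{theorem}\label{t:bounded}
If a subgroup $G$ of $O(n)$ has no finite orbit in $\Sp$, then every Borel measurable $G$-invariant valuation on $\K$ is bounded on bounded sets.
\end{theorem}

The three theorems come from one estimate. If two bodies are at distance at most $\eps^2$, the difference of the values of a translation invariant valuation is a signed sum of $O(\eps^{1-n})$ contributions of caps of width $O(\eps)$ and height $O(\eps^2)$. On the other hand, about $\eps^{1-n}$ copies of any such cap fit on a body close to the ball. The inclusion-exclusion principle is used only for polytopes, where it is known to hold.

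Some ingredients have precedents. Cutting by a grid and counting boundary cells is the method of \cite{IMTV}, and placing many copies of a small piece on one convex surface is a device of \cite{Lud,LR}. The category argument for Theorem \ref{t:bounded} is of the type used by Christensen \cite{Chr} for finitely additive measures. The computation of an envelope through a Vitali covering is in the spirit of the theory of relaxation \cite{BFM}.

The article is organized as follows. Section \ref{S:prel} collects the known results that we use. Section \ref{S:caps} contains the estimate in terms of caps. Theorems \ref{t:point} and \ref{t:bounded} are proved in Section \ref{S:point}, and Theorem \ref{t:generic} in Section \ref{S:generic}. Section \ref{S:negative} presents examples which delimit the results. One of them is a continuous translation invariant valuation on polytopes with no continuous extension to $\K$, which answers a question recorded in \cite{HHW,KP,Kno}.

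\section{Preliminaries}\label{S:prel}

\subsection{Preliminaries on valuations}
Our reference for convex geometry is \cite{Sch}. The space $\K$ of nonempty compact convex subsets of $\R^n$ carries the Hausdorff metric $d_H$. It is complete and separable, and its closed bounded subsets are compact. We write $\Pol$ for the set of polytopes, $B(x,r)$ for closed Euclidean balls, $B=B(0,1)$, and $h_K$ for the support function of $K$. The letter $c$ denotes positive constants that depend only on $n$ and may change from line to line.

A map $V:\K\to\R$ is a \emph{valuation} if $V(K\cup L)+V(K\cap L)=V(K)+V(L)$ whenever $K\cup L$ is convex. We put $V(\emptyset)=0$. In particular, for a hyperplane $H$ with closed halfspaces $H^\pm$,
\begin{equation}\label{e:cut}
V(K)-V(K\cap H^-)=V(K\cap H^+)-V(K\cap H).
\end{equation}
Rigid motion invariance means invariance under translations and $SO(n)$.

For a valuation $V$ and $K\in\K$, both $Q\mapsto V(K\cap Q)$ and $Q\mapsto V(K+Q)$ are valuations on $\Pol$ (for the latter see \cite[Section 3.1]{Sch}). The following facts therefore apply to them.

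\begin{theorem}\label{t:known}
Let $\varphi:\Pol\to\R$ be a valuation.
\begin{itemize}
\item[(1)] \textup{(Volland, see \cite[Section 6.2]{Sch})} $\varphi$ has an additive extension to the finite unions of polytopes, and this extension satisfies the inclusion-exclusion principle.
\item[(2)] \textup{(McMullen \cite{McM})} If $\varphi$ is translation invariant and $P\in\Pol$, then $\varphi(jP)$ is a polynomial of degree at most $n$ in $j\in\{0,1,2,\dots\}$.
\item[(3)] \textup{(Knoerr \cite{Kno})} If $\varphi$ is Borel measurable and rigid motion invariant, then it is a linear combination of $V_0,\dots,V_n$.
\end{itemize}
\end{theorem}

Let $\Sigma=\R^n\times\Sp$. The \emph{normal bundle} of $K\in\K$ is
\[
\Nor K=\{(x,u)\in\Sigma: x\in K,\ \ip xu=h_K(u)\}.
\]
For a Borel set $W\subset\Sigma$ we set
\[
m_K(W)=\Hd^{n-1}\big(\{x+u:(x,u)\in W\cap\Nor K\}\big).
\]
This is a fixed linear combination of the support measures of $K$. If $K_i\to K$, then the metric projections $p_{K_i}$ converge to $p_K$ locally uniformly, $\Nor K_i\to\Nor K$ in the Hausdorff metric, and $m_{K_i}\to m_K$ weakly (see \cite[Sections 1.8 and 4.2]{Sch}). In particular, $K\mapsto m_K(W)$ is upper semicontinuous for closed $W$.

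The \emph{affine surface area} of a body with interior points is
\[
\Omega(K)=\int_{\partial K}\kappa(K,x)^{1/(n+1)}\,d\Hd^{n-1}(x),
\]
where $\kappa$ is the Gauss--Kronecker curvature, defined at the points of twice differentiability. For the remaining bodies $\Omega(K)=0$. This is an $O(n)$-invariant, upper semicontinuous valuation that vanishes on $\Pol$ (see \cite{Lut,Schu}).

\subsection{Preliminaries on Baire category}
A set is \emph{residual} if its complement is meagre. The smooth, strictly convex bodies with interior points form a dense $G_\delta$ subset $\X$ of $\K$ (see \cite[Section 2.7]{Sch}). We use three facts about Polish spaces, all of which can be found in \cite{Kec}. Analytic sets, and hence Borel sets, have the Baire property. A non-meagre set with the Baire property is residual in some nonempty open set. A real function with the Baire property has a continuous restriction to some residual set.

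\begin{definition}
A property holds \emph{generically near} $K\in\K$ if it holds on a residual subset of some open neighbourhood of $K$. For a real function $\varphi$ defined on $\X$ or on $\K$, its \emph{generic envelope} is
\[
\varphi^*(K)=\inf\{t\in\R:\varphi\le t\text{ generically near }K\},\qquad K\in\K.
\]
\end{definition}

The function $\varphi^*$ is upper semicontinuous. If $\varphi$ has the Baire property, the facts above give the following.
\begin{itemize}
\item[(B1)] If $\varphi^*(K)>t$, there are bodies $L$ arbitrarily close to $K$ such that $\varphi>t$ generically near $L$.
\item[(B2)] At every point of some residual set, $\varphi^*$ is continuous and equal to $\varphi$.
\end{itemize}

\section{Translation invariant valuations and small caps}\label{S:caps}

In this section we bound the oscillation of a valuation by its values on the following sets.

\begin{definition}
Let $0<\eps\le1$, $x\in\R^n$ and $u\in\Sp$. Let $g:u^\perp\to\R$ be a concave $\eps$-Lipschitz function with $0\in\{g\ge0\}\subset\eps B$. Put
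\[
\widehat C=\{x+y+tu:y\in u^\perp,\ t\le g(y)\}.
\]
The part $C$ of $\widehat C$ where $t\ge0$ is an \emph{$\eps$-cap} with \emph{anchor} $x$ and \emph{direction} $u$. The part $C^0$ where $t=0$ is its \emph{base}. For a valuation $V$ we write $\Delta V(C)=V(C)-V(C^0)$ and define, with values in $[0,\infty]$,
\[
\omega(\eps)=\sup\{|\Delta V(C)|:C\text{ is an $\eps$-cap}\},\qquad \theta(V)=\limsup_{\eps\to0}\eps^{1-n}\omega(\eps).
\]
\end{definition}

The function $\omega$ is nondecreasing. The Lipschitz condition gives
\begin{equation}\label{e:capshape}
\begin{gathered}
C\subset\{x+y+tu:y\in u^\perp,\ |y|\le\eps,\ 0\le t\le\eps^2\},\\
\widehat C\supset\{z:\ip{z-x}u\le-\eps|z-x|\}.
\end{gathered}
\end{equation}

We first treat bodies close to a parallel body. Cutting them with cubes would create sharp edges, so we use very flat pyramids instead.

\begin{lemma}\label{l:pyramids}
There are $c,\eps_0>0$, depending only on $n$, with the following property. Let $V$ be a valuation, and let $0<\eps<\eps_0$ be such that $\omega(c\eps)<\infty$. Let $M\in\K$ have $B$ as a Minkowski summand, and let $M_1,M_2\in\K$ satisfy $d_H(M_k,M)\le\eps^2$. If $S$ is the set of points of $\partial M$ at distance at most $\eps^2$ from $M_1\triangle M_2$, then
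\[
|V(M_1)-V(M_2)|\le c\,\eps^{1-n}\omega(c\eps)\,\Hd^{n-1}\big(\partial M\cap(S+\eps B)\big).
\]
\end{lemma}

\begin{proof}
Each $M_k$ lies in $M+\eps^2B$ and contains every $z$ with $B(z,\eps^2)\subset M$. Hence every point of $M_1\triangle M_2$ is within $\eps^2$ of $S$. Let $x_1,\dots,x_N$ be a maximal $\eps$-separated subset of $S$, and let $u_i$ be the outer unit normal of $M$ at $x_i$. Then $B(x_i-u_i,1)\subset M$, and so
\[
B_i:=B(x_i-u_i,1-\eps^2)\subset M_1\cap M_2.
\]
The sets $\partial M\cap\inte B(x_i,\eps/2)$ are disjoint. Each has measure at least $\eps^{n-1}/c$, because near $x_i$ the boundary lies between a unit sphere and its tangent hyperplane. Therefore
\begin{equation}\label{e:count}
N\le c\,\eps^{1-n}\Hd^{n-1}\big(\partial M\cap(S+\eps B)\big).
\end{equation}

\emph{Step 1: the pyramids.} Put $\rho=7\sqrt n$ and $b=8\rho^2$. Let $t_i(z)=\ip{z-x_i}{u_i}$, and let $s_i(z)$ be the maximum norm, in some orthonormal basis of $u_i^\perp$, of the projection of $z-x_i$ onto $u_i^\perp$. Define
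\[
R_i=\{z:-3b\eps^2\le t_i(z)\le3b\eps^2-b\eps s_i(z)\}.
\]
On $R_i$ we have $s_i\le6\eps$, so $R_i\subset B(x_i,\rho\eps)$ if $\eps_0$ is small. We need four observations.

(a) \emph{If $|z-x_i|\le\rho\eps$ and $t_i(z)\le-b\eps^2$, then $z\in B_i$.} Indeed,
\[
|z-x_i+u_i|^2\le1+\rho^2\eps^2-2b\eps^2\le(1-\eps^2)^2.
\]

(b) \emph{$M_1\triangle M_2\subset\bigcup_i\inte R_i$.} A point $z$ of this set satisfies $|z-x_i|\le2\eps$ for some $i$. Then $t_i(z)\le\eps^2<3b\eps^2-b\eps s_i(z)$, while $t_i(z)>-b\eps^2$ by (a).

(c) \emph{If $v$ is an outer unit normal of $M$, $M_1$ or $M_2$ at a point $z$ with $|z-x_i|\le2\rho\eps$, then $|v-u_i|\le5\rho\eps$.} The body contains $B_i$, so $\ip zv\ge\ip{x_i-u_i}v+1-\eps^2$. Since $t_i(z)\le\eps^2$, we get
\[
\tfrac12|v-u_i|^2\le t_i(z)+\ip{z-x_i}{v-u_i}+\eps^2\le2\eps^2+2\rho\eps|v-u_i|,
\]
and the claim follows.

(d) \emph{If $R_i\cap R_j\ne\emptyset$, then $|u_i-u_j|\le5\rho\eps$, and $t_j\ge t_i-2b\eps^2$ on $R_i$.} The first part follows from (c). For the second, let $z\in R_i$. Since $\ip{x_i-x_j}{u_i}\ge0$,
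\[
t_j(z)-t_i(z)\ge\ip{z-x_i}{u_j-u_i}+\ip{x_i-x_j}{u_j-u_i}\ge-15\rho^2\eps^2.
\]

\emph{Step 2: inclusion-exclusion.} The valuation $\psi(Q)=V(M_1\cap Q)-V(M_2\cap Q)$ on $\Pol$ extends additively by Theorem \ref{t:known}(1). The extension vanishes on every finite union of polytopes that misses $M_1\triangle M_2$. Let $R=\bigcup_iR_i$, let $Q$ be a cube containing $M_1\cup M_2\cup R$, and let $Y$ be the closure of $Q\setminus R$. By (b), $\psi(Y)=\psi(Y\cap R)=0$. Writing $R_J=\bigcap_{j\in J}R_j$, we obtain
\begin{equation}\label{e:IE}
V(M_1)-V(M_2)=\psi(Q)=\psi(R)=\sum_{J\ne\emptyset}(-1)^{|J|-1}\psi(R_J).
\end{equation}
The $x_i$ are $\eps$-separated, so each $R_i$ meets at most $c$ of the others. Hence at most $cN$ of the sets $R_J$ are nonempty.

\emph{Step 3: the caps.} Suppose that $R_J\neq\emptyset$ and fix $i\in J$. Let $H=\{t_i=-b\eps^2\}$ and $H^+=\{t_i\ge-b\eps^2\}$. By (a), $R_J\cap H^-\subset M_1\cap M_2$. Thus \eqref{e:cut} gives $\psi(R_J)=V(C_1)-V(C_2)$, where $C_k=M_k\cap R_J\cap H^+$. Moreover $C_1\cap H=C_2\cap H=R_J\cap H$.

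Let $D_k$ be the intersection of the halfspaces given by the lateral facets of the $R_j$, $j\in J$, and of the supporting halfspaces of $M_k$ at its boundary points in $B(x_i,\rho\eps)$. We claim that $C_k=D_k\cap H^+$. A point of $D_k\cap H^+$ lies in $R_i$, and by (d) it lies in every $R_j$ with $j\in J$. It also lies in $M_k$. Otherwise the segment joining it to the interior point $x_i-\eps u_i$ of $M_k$ would cross $\partial M_k$ inside $B(x_i,\rho\eps)$, and a supporting halfspace at the crossing would exclude it. The opposite inclusion is clear.

By (c) and (d), all the halfspaces defining $D_k$ have outer normals within $c\eps$ of $u_i$. So $D_k$ is the region below the graph of a concave $c\eps$-Lipschitz function on $H$. Consequently, $C_1$ and $C_2$ are either both empty or are $c\eps$-caps with the same base. In both cases $|\psi(R_J)|\le2\omega(c\eps)$. Together with \eqref{e:count} and \eqref{e:IE}, this proves the lemma.
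\end{proof}

Translation invariance removes the restriction to parallel bodies.

\begin{proposition}\label{p:estimate}
Let $V:\K\to\R$ be a translation invariant valuation.
\begin{itemize}
\item[(1)] If $\omega(\eps)<\infty$ for some $\eps$, then $V$ is bounded on bounded sets.
\item[(2)] Suppose that $\theta(V)<\infty$, and let $Z\subset\R^n$ be compact. If $K_i\to K$, $L_i\to K$ and $K_i\triangle L_i\subset Z+\eta_iB$ with $\eta_i\to0$, then
\[
\limsup_{i\to\infty}|V(K_i)-V(L_i)|\le c\,\theta(V)\,m_K(Z\times\Sp).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We apply Theorem \ref{t:known}(2) to $Q\mapsto V(L+Q)$. The difference of order $n+1$ of a polynomial of degree at most $n$ vanishes, so for all $L\in\K$ and $P\in\Pol$,
\begin{equation}\label{e:poly}
V(L)=\sum_{j=1}^{n+1}(-1)^{j-1}\binom{n+1}jV(L+jP).
\end{equation}

(1) Fix a small $\eps$ and a polytope $P$ with $(n+1)d_H(P,B)\le\eps^2/2$. If $d_H(K,L)\le\eps^2/2$, Lemma \ref{l:pyramids} applies to $M=K+jB$, $M_1=K+jP$ and $M_2=L+jP$ for $1\le j\le n+1$. By \eqref{e:poly}, $V$ is bounded near each $K$, and compactness gives the result.

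(2) Choose $\eps_i\to0$ and polytopes $P_i$ such that $d_H(K_i,K)$, $d_H(L_i,K)$ and $(n+1)d_H(P_i,B)$ are at most $\eps_i^2/2$. Fix $j$ and apply Lemma \ref{l:pyramids} to $M=K+jB$, $M_1=K_i+jP_i$ and $M_2=L_i+jP_i$. Let $S_i$ be the corresponding subset of $\partial M$.

Every point of $M_1\triangle M_2$ belongs to $(K_i\triangle L_i)+jP_i$. Hence every limit point of the sets $S_i$ has the form $x+ju$, with $x\in K\cap Z$ and $u\in B$. Since it lies in $\partial(K+jB)$, we must have $(x,u)\in\Nor K$. So these limit points lie in the compact set
\[
S_\infty=\{x+ju:(x,u)\in\Nor K,\ x\in Z\},
\]
and $\limsup_i\Hd^{n-1}(\partial M\cap(S_i+\eps_iB))\le\Hd^{n-1}(S_\infty)$. The map $x+u\mapsto x+ju$ is $j$-Lipschitz on $\partial(K+B)$, because $\ip{x-x'}{u-u'}\ge0$ on $\Nor K$. Thus $\Hd^{n-1}(S_\infty)\le j^{n-1}m_K(Z\times\Sp)$, and we conclude by \eqref{e:poly}.
\end{proof}

\section{Continuity at one body and automatic boundedness}\label{S:point}

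We now go in the opposite direction and build convex bodies out of prescribed caps.

\begin{lemma}\label{l:assembly}
Let $(C_j)_{j\in I}$ be $\eps_j$-caps with anchors $x_j$ and directions $u_j$, all contained in some $Q\in\K$. Suppose that
\begin{equation}\label{e:sep}
\ip{z-x_j}{u_j}<-\eps_j|z-x_j|\qquad\text{for all }z\in C_i,\ i\ne j.
\end{equation}
For $A\subset I$ let
\[
M_A=Q\cap\bigcap_{j\in I}\widehat C_j\cap\bigcap_{j\notin A}\{z:\ip{z-x_j}{u_j}\le0\}.
\]
Then $M_A=M_\emptyset\cup\bigcup_{j\in A}C_j$, every base $C_j^0$ lies in $M_\emptyset$, and for every valuation $V$,
\[
V(M_{A\cup\{j\}})-V(M_{A\setminus\{j\}})=\Delta V(C_j).
\]
\end{lemma}

\begin{proof}
By \eqref{e:sep} and \eqref{e:capshape}, the cap $C_j$ satisfies all the constraints with index $i\ne j$. So the part of $M_{A\cup\{j\}}$ where $\ip{z-x_j}{u_j}\ge0$ is exactly $C_j$. The first two claims follow from this, and the last one from \eqref{e:cut}.
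\end{proof}

For $K\in\K$ and $0<r\le1$, let $E_r(K)$ be the set of $(x,u)\in\Sigma$ such that
\[
B(x-ru,r)\subset K\subset B(x-u/r,1/r).
\]
Caps placed at such points satisfy \eqref{e:sep} when their anchors are far enough apart.

\begin{lemma}\label{l:sep}
Let $(x,u),(x',u')\in E_r(K)$ with $|x-x'|\ge10\eps/r$. If $z$ belongs to an $\eps$-cap with anchor $x'$ and direction $u'$, then
\[
\ip{z-x}u+\eps|z-x|\le-2\eps^2.
\]
\end{lemma}

\begin{proof}
The outer ball at $x$ gives $\ip{x'-x}u\le-\frac r2|x-x'|^2$. The inner ball at $x'$ gives $x'-ru'+ru\in K$, whence $\ip{x'-x}u\le-\frac r2|u-u'|^2$. Put $d^2=|x-x'|^2+|u-u'|^2$, and write $z=x'+y+tu'$ as in \eqref{e:capshape}. Since $\ip yu=\ip y{u-u'}$,
\[
\ip{z-x}u+\eps|z-x|\le-\tfrac r4d^2+2\eps d+3\eps^2.
\]
For $d\ge10\eps/r$ the right-hand side is at most $-2\eps^2$.
\end{proof}

Let $\osc(V,K_0)=\limsup_{K,L\to K_0}|V(K)-V(L)|$.

\begin{proposition}\label{p:osc}
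Suppose that $G$ has dense orbits in $\Sp$ and that $\Omega(K_0)>0$. There is $\gamma=\gamma(K_0)>0$ such that $\gamma\,\theta(V)\le\osc(V,K_0)$ for every $G$-invariant valuation $V$.
\end{proposition}

\begin{proof}
Near a point of twice differentiability with positive curvature, $\partial K_0$ lies between two paraboloids. As $K_0$ is convex and bounded, this point and its normal belong to $E_r(K_0)$ for some $r$. Hence we can fix $r$ so that the projection of $E_r(K_0)$ to $\partial K_0$ has positive $\Hd^{n-1}$-measure. By the monotonicity of surface area, $\Hd^{n-1}(\partial K_0\cap B(x,s))\le cs^{n-1}$. Thus for every $\eps$ there are $N\ge\gamma\eps^{1-n}$ pairs $(x_j,u_j)\in E_r(K_0)$ with $|x_i-x_j|\ge10\eps/r$ for $i\neq j$, where $\gamma>0$ depends only on $K_0$.

Let $C$ be any $\eps$-cap. Since the orbits are dense, we can move $C$ by an element of $G$ and a translation to a cap $C_j$ with anchor $x_j$ and direction as close to $u_j$ as we wish. In view of the margin in Lemma \ref{l:sep}, we may assume that \eqref{e:sep} holds for these caps, and that the direction of $C_j$ is within $\eps$ of $u_j$. Lemma \ref{l:assembly}, with $Q=K_0+2\eps B$ and $I=\{1,\dots,N\}$, gives
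\[
\gamma\eps^{1-n}|\Delta V(C)|\le N|\Delta V(C)|=|V(M_I)-V(M_\emptyset)|.
\]
By \eqref{e:capshape}, both bodies contain every $z$ with $B(z,2\eps\diam K_0)\subset K_0$. Since $K_0$ has interior points, they tend to $K_0$ as $\eps\to0$, uniformly in $C$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:point}]
Assume (2), and let $V$ be $G$-invariant and continuous at $K_0$. Then $\theta(V)=0$ by Proposition \ref{p:osc}. If $K_i\to K$, Proposition \ref{p:estimate}(2) with $L_i=Z=K$ gives $V(K_i)\to V(K)$. This proves (1), and the last assertion of the theorem follows from Hadwiger's theorem.

Conversely, suppose that $\Omega(K_0)=0$. Being nonnegative and upper semicontinuous, $\Omega$ is continuous at $K_0$. It is not continuous at $B$, so (1) fails.

Finally, suppose that some orbit of $G$ is not dense. Then the compact group $\overline G$ is not transitive, so its orbits are compact submanifolds of $\Sp$ of lower dimension, and there are uncountably many of them. One of them, $\Gamma$, is a null set for the surface area measure $S_{n-1}(K_0,\cdot)$. The valuation $K\mapsto S_{n-1}(K,\Gamma)$ is $G$-invariant, nonnegative and upper semicontinuous, hence continuous at $K_0$. It is discontinuous at any $n$-dimensional polytope with a facet normal in $\Gamma$, since arbitrarily small rotations move all the facet normals off $\Gamma$.
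\end{proof}

For Theorem \ref{t:bounded} we place infinitely many caps on a single body.

\begin{proof}[Proof of Theorem \ref{t:bounded}]
By Proposition \ref{p:estimate}(1), it suffices to prove that $\omega(\eps)\to0$ as $\eps\to0$. If this fails, there are $\eta>0$ and $\eps$-caps with $|\Delta V|\ge\eta$ for arbitrarily small $\eps$, whose directions converge to some $u$. The orbit $Gu$ is infinite, so it contains a convergent sequence of distinct points $v_j$, all different from the limit. The numbers $d_j=\inf_{i\ne j}|v_i-v_j|$ are positive and tend to $0$.

By invariance, there are $\eps_j$-caps $C_j$ with $|\Delta V(C_j)|\ge\eta$ and $\eps_j\le d_j/20$, whose directions $u_j$ satisfy $|u_j-v_j|\le d_j/4$. Translate $C_j$ so that its anchor is the point $u_j\in\partial B$. For $i\ne j$ we have
\[
|u_i-u_j|\ge\tfrac12|v_i-v_j|\ge10\max\{\eps_i,\eps_j\}.
\]
So Lemma \ref{l:sep}, with $K=B$ and $r=1$, gives \eqref{e:sep}.

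Let $M_A$, $A\subset\mathbb N$, be the bodies of Lemma \ref{l:assembly} with $Q=3B$. We have $d_H(M_A,M_{A'})\le\sup_{j\in A\triangle A'}\eps_j^2$. Thus $\mu(A)=V(M_A)$ is a Borel function on the Cantor space $2^{\mathbb N}$, and its restriction to some residual set $\mathcal R$ is continuous. The maps $A\mapsto A\triangle\{j\}$ are homeomorphisms, so there is $A\in\mathcal R$ with $A\triangle\{j\}\in\mathcal R$ for all $j$. But then
\[
\eta\le|\Delta V(C_j)|=|\mu(A\triangle\{j\})-\mu(A)|\longrightarrow0,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{c:theta}
If $V$ is a Borel, rigid motion invariant valuation on $\K$, then $\theta(V)\le c\osc(V,B)<\infty$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{t:bounded} with Proposition \ref{p:osc} for $K_0=B$.
\end{proof}

\section{A generic characterization of the intrinsic volumes}\label{S:generic}

This section is devoted to Theorem \ref{t:generic}. By Theorem \ref{t:known}(3), after subtracting a linear combination of intrinsic volumes we may assume that
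\begin{quote}
$V$ is a Borel, rigid motion invariant valuation on $\K$ with $V|_{\Pol}=0$.
\end{quote}
Let $\alpha=c\,\theta(V)$ be the constant in Proposition \ref{p:estimate}(2). It is finite by Corollary \ref{c:theta}. Our aim is to compute the envelope $V^*$ on polytopes. To do so, we split $V$ into local contributions and show that these can be maximized independently.

Rigid motions act on $\Sigma$ in the natural way. We say that two bodies $K,L$ \emph{agree on} a set $O\subset\Sigma$ if $O\cap\Nor K=O\cap\Nor L$.

\subsection{Local values}
Let $K\in\X$ and let $W\subset\Sigma$ be compact. Denote by $K[W]$ the projection of $W\cap\Nor K$ to $\partial K$. A \emph{$\delta$-cut of $K$ along $W$} is a set
\[
K'=K\setminus(H_1\cup\dots\cup H_l),
\]
where the $H_i$ are open halfspaces that cover $K[W]$, each of them meets $K[W]$, and $\diam(K\cap H_i)<\delta$. Such cuts exist by strict convexity, and they tend to $K$ uniformly as $\delta\to0$. We define
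\[
\nu_W(K)=\lim_{\delta\to0}\ \sup\{V(K)-V(K'):K'\text{ is a $\delta$-cut of $K$ along }W\}.
\]
Clearly $\nu_{gW}(gK)=\nu_W(K)$ for every rigid motion $g$.

\begin{lemma}\label{l:nu}
The functions $\nu_W:\X\to\R$ have the following properties.
\begin{itemize}
\item[(1)] $|\nu_W(K)|\le\alpha\,m_K(W)$.
\item[(2)] If $K,L\in\X$ agree on a neighbourhood of $W$, then $\nu_W(K)=\nu_W(L)$.
\item[(3)] If the sets $W_j\cap\Nor K$, $1\le j\le l$, are pairwise disjoint, then
\[
\Big|V(K)-\sum_j\nu_{W_j}(K)\Big|\le\alpha\,m_K\Big(\Sigma\setminus\bigcup_j\inte W_j\Big).
\]
\item[(4)] $\nu_W$ has the Baire property.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Apply Proposition \ref{p:estimate}(2) with $Z=K[W]$. Since $K$ is smooth, $m_K(Z\times\Sp)=m_K(W)$.

(2) The normal depends continuously on the boundary point, so $K$ and $L$ coincide near $K[W]=L[W]$. For small $\delta$ they admit the same families of halfspaces, and $K\cap\overline{H_i}=L\cap\overline{H_i}$. Repeated use of \eqref{e:cut} shows that $V(K)-V(K')$ depends only on these sets and on the halfspaces.

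(3) Put $W_0=\Nor K\setminus\bigcup_j\inte W_j$. Let $K_j'$ be a $\delta$-cut along $W_j$ for $0\le j\le l$, and set $K'=K_1'\cap\dots\cap K_l'$ and $K''=K'\cap K_0'$. For small $\delta$, the parts removed for different $j\ge1$ have disjoint closures, so \eqref{e:cut} gives
\[
V(K)-V(K')=\sum_{j=1}^l\big(V(K)-V(K_j')\big).
\]
The body $K''$ is the intersection of $K$ with a convex polyhedron, and it misses $\partial K$. Hence it is a polytope, and $V(K'')=0$. Since $K'\triangle K''\subset K[W_0]+\delta B$, Proposition \ref{p:estimate}(2) yields $\limsup_{\delta\to0}|V(K')|\le\alpha\,m_K(W_0)$. It remains to choose $K_1',\dots,K_l'$ nearly optimal.

(4) For fixed $l$, $\delta$ and $q$, the conditions defining a $\delta$-cut, together with $V(K)-V(K')>q$, describe a Borel set of tuples $(K,H_1,\dots,H_l)$. The set $\{\nu_W>t\}$ is obtained from projections of such sets by countable unions and intersections. It is therefore analytic.
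\end{proof}

\subsection{Gluing}
The next lemma joins pieces of different normal bundles.

\begin{lemma}\label{l:glue}
Let $L\in\K$ have interior points. For $1\le j\le l$, let $T_j\subset\Sigma$ be compact, let $\overline{O_j}\subset\inte T_j$, and let $K_{i,j}\to K_j$ as $i\to\infty$, where $K_j$ agrees with $L$ on $T_j$. Suppose that each set $A_i=\bigcup_j(T_j\cap\Nor K_{i,j})$ satisfies
\begin{equation}\label{e:compat}
\ip{x-x'}{u'}\le0\qquad\text{for all }(x,u),(x',u')\in A_i.
\end{equation}
Then there are bodies $L_i\to L$ such that, for large $i$ and all $j$, $L_i$ agrees with $K_{i,j}$ on $O_j$.
\end{lemma}

\begin{proof}
Define
\[
L_i=\conv\Big(\{x:(x,u)\in A_i\}\cup\{z\in L:\ip{z-x}u\le0\text{ for all }(x,u)\in A_i\}\Big).
\]
By \eqref{e:compat}, $A_i\subset\Nor L_i$. All limit points of the sets $A_i$ lie in $\Nor L$. Hence the points $x$ above approach $L$, and every interior point of $L$ eventually belongs to $L_i$. Thus $L_i\to L$.

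It remains to see that $O_j\cap\Nor L_i\subset\Nor K_{i,j}$ for large $i$. Otherwise, along a subsequence, there are $(x_i,u_i)\in(O_j\cap\Nor L_i)\setminus\Nor K_{i,j}$ converging to some $(x,u)\in\overline{O_j}\cap\Nor L\subset\Nor K_j$. Put
\[
y_i=x_i+u_i,\qquad x_i'=p_{K_{i,j}}(y_i),\qquad u_i'=\frac{y_i-x_i'}{|y_i-x_i'|}.
\]
Then $(x_i',u_i')\in\Nor K_{i,j}$ and $(x_i',u_i')\to(x,u)$. For large $i$ this pair lies in $T_j$, hence in $\Nor L_i$. So $x_i'=p_{L_i}(y_i)=x_i$ and $u_i'=u_i$, a contradiction.
\end{proof}

For $l=1$, condition \eqref{e:compat} is automatic. We use this case to show that the generic behaviour of $\nu_W$ is local.

\begin{lemma}\label{l:transfer}
Let $K,L\in\K$ have interior points and agree on a neighbourhood of a compact set $W$. If $\nu_W>t$ generically near $K$, then $\nu_W>t$ generically near $L$.
\end{lemma}

\begin{proof}
Choose bounded open sets $O_0,O_1,\dots$ with $\overline{O_{i+1}}\subset O_i$, all containing a fixed open set $O_\infty\supset W$, such that $K$ and $L$ agree on $O_0$. Lemma \ref{l:glue} gives the following.
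\begin{itemize}
\item[($\dagger$)] Suppose that two bodies with interior points agree on $O_i$, and fix a neighbourhood of one of them. Then every body sufficiently close to the other agrees on $O_{i+1}$ with some member of that neighbourhood.
\end{itemize}
All the neighbourhoods below are taken to consist of bodies with interior points.

Let $\mathcal U\ni K$ be an open set in which $\{\nu_W>t\}$ is residual. By ($\dagger$), there is an open set $\mathcal V\ni L$ each of whose members agrees on $O_1$ with a member of $\mathcal U$. If the conclusion fails, then by Lemma \ref{l:nu}(4) the set $\{\nu_W\le t\}$ is residual in a nonempty open set $\mathcal V'\subset\mathcal V$. Choose dense open sets $\mathcal U_m\subset\mathcal U$ and $\mathcal V_m\subset\mathcal V'$ with
\[
\bigcap_m\mathcal U_m\subset\{M\in\X:\nu_W(M)>t\},\qquad\bigcap_m\mathcal V_m\subset\{M\in\X:\nu_W(M)\le t\}.
\]

Start with bodies $K_1\in\mathcal U$ and $L_1\in\mathcal V'$ that agree on $O_1$. Using ($\dagger$) in the two directions alternately, construct $K_i\in\mathcal U$ and $L_i\in\mathcal V'$ that agree on $O_i$, with $K_{2m}\in\mathcal U_m$ and $L_{2m+1}\in\mathcal V_m$. The steps can be made as small as we like. We make the $i$-th step smaller than $2^{-i}$. Once a sequence has entered one of the sets $\mathcal U_m$ or $\mathcal V_m$, we keep it in the interior of a closed ball contained in that set.

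The limits then satisfy $K_\infty\in\bigcap_m\mathcal U_m$ and $L_\infty\in\bigcap_m\mathcal V_m$. By the continuity of the normal bundle, they agree on $O_\infty$. This contradicts Lemma \ref{l:nu}(2).
\end{proof}

\subsection{The generic envelope on polytopes}
Let $P$ be an $n$-dimensional polytope and let $F$ be a face of dimension $k\le n-1$. Write $F^\perp$ for the orthogonal complement of the direction space of $F$, and $N(F)\subset F^\perp\cap\Sp$ for the set of outer unit normals of $P$ along $F$. Near each point of $\relint F\times\relint N(F)$, the set $\Nor P$ coincides with $\aff F\times(F^\perp\cap\Sp)$. As $F$ varies, these relatively open sets are disjoint and carry the measure $m_P$, which on each of them equals $\Hd^k\otimes\Hd^{n-1-k}$. The $k$-faces contribute a total mass $\sigma_kV_k(P)$, where $\sigma_k=\Hd^{n-1-k}(\mathbb S^{n-1-k})$.

\begin{definition}
A \emph{window of type $(k,r,s)$} for $P$, with $r,s\in(0,1)$, is a set
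\[
W=B(x,r)\times(B(u,s)\cap\Sp),
\]
where $(x,u)\in\relint F\times\relint N(F)$ for a $k$-face $F$, such that $\Nor P$ coincides with $\aff F\times(F^\perp\cap\Sp)$ in a neighbourhood of $W$. Then $W\cap\Nor P=D\times U$, where $D\subset\relint F$ is a ball and $U\subset\relint N(F)$ is a spherical ball. We call $D\times U$ the \emph{cell} of $W$.
\end{definition}

The boundary of a window is $m_P$-null, and a concentric window with slightly different radii is again a window. If $W$ and $W'$ are windows of the same type for $P$ and $P'$, there is a rigid motion $g$ such that $gW'=W$ and $gP'$ agrees with $P$ near $W$.

We must be able to make arbitrary small changes in finitely many cells at once. This requires moving the cells into strictly convex position, which we do with the affine functions familiar from power diagrams.

\begin{lemma}\label{l:tilt}
For each face $F$ of $P$, consider finitely many cells $D_a\times U_{ab}$, where the balls $D_a\subset\relint F$ are pairwise disjoint and, for each $a$, so are the $U_{ab}\subset\relint N(F)$. Enumerate all these cells as $Y_1,\dots,Y_l$. There are one-parameter groups $g_j(\tau)$ of rigid motions such that, for all sufficiently small $\tau>0$ and all $i\ne j$,
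\[
\ip{x-x'}{u'}<0\qquad\text{whenever }(x,u)\in g_i(\tau)Y_i\text{ and }(x',u')\in g_j(\tau)Y_j.
\]
\end{lemma}

\begin{proof}
Assume that $0\in\inte P$. Let $w_F\in F^\perp$ be the point of $\aff F$ nearest to the origin, so that $\ip{w_F}u=h_P(u)>0$ for $u\in N(F)$. If $D_a$ has centre $x_a$ and radius $r_a$, the function
\[
\ell_a(x)=|x|^2-|x-x_a|^2+r_a^2
\]
is affine, and $\ell_a(x)\ge|x|^2>\ell_{a'}(x)$ for $x\in D_a$ and $a'\ne a$. Choose $q_{ab}\in F^\perp$ with $U_{ab}=\{u\in F^\perp\cap\Sp:\ip{q_{ab}}u\ge1\}$. For the cell $Y_j=D_a\times U_{ab}$, belonging to the face $F=F_j$, set
\[
v_j(x)=\big(\Lambda\dim F-\ell_a(x)\big)w_F+\lambda q_{ab},\qquad x\in\aff F,
\]
with constants $\lambda,\Lambda>0$ to be chosen. This is an affine map from $\aff F$ to $F^\perp$, so it extends to an affine vector field on $\R^n$ with skew-symmetric linear part. Let $g_j(\tau)$ be its flow.

For $(x,u)\in Y_i$ and $(x',u')\in Y_j$, we need the quantity
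\[
\ip{g_j(\tau)^{-1}g_i(\tau)x-x'}{u'}=\ip{x-x'}{u'}+\tau\ip{v_i(x)-v_j(x)}{u'}+O(\tau^2)
\]
to be negative. If $F_i\not\subset F_j$, then $x\notin F_j$ and the first term is negative. If $F_i\subset F_j$, the first term vanishes. By compactness, it suffices to make $\ip{v_i(x)-v_j(x)}{u'}$ negative in this second case.

Suppose first that $F_i=F_j$, with $Y_i=D_a\times U_{ab}$ and $Y_j=D_{a'}\times U_{a'b'}$. Then
\[
\ip{v_i(x)-v_j(x)}{u'}=-\big(\ell_a(x)-\ell_{a'}(x)\big)h_P(u')+\lambda\ip{q_{ab}-q_{a'b'}}{u'}.
\]
For $a\ne a'$ this is negative if $\lambda$ is small. For $a=a'$ it is negative because $\ip{q_{ab}}{u'}<1\le\ip{q_{ab'}}{u'}$. Fix such a $\lambda$.

If $F_i\subsetneq F_j$, then $u'\in N(F_j)\subset N(F_i)$. The expression equals
\[
-\Lambda(\dim F_j-\dim F_i)h_P(u')
\]
plus a term bounded independently of $\Lambda$. It is negative for large $\Lambda$.
\end{proof}

For small $r,s>0$, let $\beta_k(r,s)$ be the supremum of $\nu_W^*(P)/m_P(W)$ over all $n$-dimensional polytopes $P$ and all their windows $W$ of type $(k,r,s)$. By Lemma \ref{l:nu}(1) and the upper semicontinuity of $K\mapsto m_K(W)$, we have $|\beta_k(r,s)|\le\alpha$. Put
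\[
\beta_k=\limsup_{r\to0}\ \limsup_{s\to0}\beta_k(r,s).
\]

\begin{proposition}\label{p:envelope}
Every $n$-dimensional polytope $P$ satisfies
\[
V^*(P)=\sum_{k=0}^{n-1}\beta_k\sigma_kV_k(P).
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$. Below, $O(\eta)$ denotes a quantity bounded by $\eta$ times a constant depending only on $P$ and $V$.

\emph{Step 1: packing.} For each $k$-face $F$, take compact sets $F'\subset\relint F$ and $N'\subset\relint N(F)$ of nearly full measure. Centres in $F'\times N'$ and sufficiently small radii always give windows. By Vitali's covering theorem, $F'$ is covered, up to arbitrarily small measure, by finitely many disjoint small balls $D_a$, centred in $F'$, whose radii satisfy
\[
\Big|\limsup_{s\to0}\beta_k(r_a,s)-\beta_k\Big|<\eta.
\]
For each $a$, the set $N'$ is covered in the same way by finitely many disjoint small spherical balls $U_{ab}$ whose radii satisfy $|\beta_k(r_a,s_{ab})-\beta_k|<\eta$. (For $k=0$ or $k=n-1$, one of the two families consists of a single point.)

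We obtain windows $W_1,\dots,W_l$, whose cells are as in Lemma \ref{l:tilt}, with $m_P(\Sigma\setminus\bigcup_j\inte W_j)<\eta$. If $W_j$ has type $(k,r,s)$, put $b_j=\beta_k(r,s)m_P(W_j)$. Then
\begin{equation}\label{e:sum}
\sum_jb_j=\sum_k\beta_k\sigma_kV_k(P)+O(\eta).
\end{equation}

Choose slightly larger concentric windows $W_j^+$ whose cells are still as in Lemma \ref{l:tilt}. Choose also slightly smaller ones $W_j^-$ with $m_P(\Sigma\setminus\bigcup_j\inte W_j^-)<\eta$. If $K$ is close to $P$, the sets $W_j^+\cap\Nor K$ are disjoint and $m_K(\Sigma\setminus\bigcup_j\inte W_j^-)<\eta$. If the rigid motions $g_j$ are close to the identity, then $W_j^-\subset g_jW_j\subset W_j^+$. So Lemma \ref{l:nu}(3) gives
\begin{equation}\label{e:split}
\Big|V(K)-\sum_j\nu_{g_jW_j}(K)\Big|\le\alpha\eta
\end{equation}
for all $K\in\X$ near $P$ and all $g_j$ near the identity.

\emph{Step 2: the upper bound.} Taking every $g_j$ to be the identity in \eqref{e:split}, we get
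\[
V^*(P)\le\sum_j\nu_{W_j}^*(P)+\alpha\eta\le\sum_jb_j+\alpha\eta.
\]

\emph{Step 3: the lower bound.} Put $t_j=b_j-\eta/l$. By the definition of $\beta_k(r,s)$ and invariance, there are polytopes $P_j$ that agree with $P$ near $W_j$ and satisfy $\nu_{W_j}^*(P_j)>t_j$. Shrinking $W_j^+$ if necessary, we may assume that $P_j$ and $P$ agree on $W_j^+$. Choose open sets $O_j$ and compact sets $T_j$ with
\[
W_j\subset O_j,\qquad\overline{O_j}\subset\inte T_j,\qquad T_j\subset\inte W_j^+.
\]

Apply Lemma \ref{l:tilt} to the cells $Y_j=W_j^+\cap\Nor P$, and write $g_j=g_j(\tau)$. For small $\tau>0$ we have $g_jW_j\subset O_j$ and $T_j\cap\Nor(g_jP_j)\subset g_jY_j$. By (B1) and invariance, there are bodies $K_{\tau,j}$ with interior points, as close to $g_jP_j$ as we wish, such that $\nu_{g_jW_j}>t_j$ generically near $K_{\tau,j}$. We take them within distance $\tau$ of $g_jP_j$, and so close that the strict inequalities of Lemma \ref{l:tilt} also hold between the compact sets $T_j\cap\Nor K_{\tau,j}$.

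The union of these sets then satisfies \eqref{e:compat}, and $K_{\tau,j}\to P_j$ as $\tau\to0$. Along a sequence $\tau\to0$, Lemma \ref{l:glue} provides bodies $L_\tau\to P$ that agree with $K_{\tau,j}$ on $O_j$ for every $j$. By Lemma \ref{l:transfer}, the finitely many inequalities $\nu_{g_jW_j}>t_j$ all hold generically near $L_\tau$. Hence \eqref{e:split} gives $V^*(L_\tau)\ge\sum_jt_j-\alpha\eta$ for small $\tau$. Since $V^*$ is upper semicontinuous,
\[
V^*(P)\ge\sum_jb_j-(1+\alpha)\eta.
\]

The proposition follows from the two bounds and \eqref{e:sum} by letting $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Boundedness is a case of Theorem \ref{t:bounded}. As explained above, we may assume that $V$ vanishes on polytopes. By (B2), there is a residual set of bodies $K$ at which $V^*$ is continuous and equal to $V$. Approximating such a $K$ by $n$-dimensional polytopes $P_i$, Proposition \ref{p:envelope} gives
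\[
V(K)=\lim_{i\to\infty}V^*(P_i)=\sum_{k=0}^{n-1}\beta_k\sigma_kV_k(K).
\]
The constants are unique because residual sets are dense and the intrinsic volumes are continuous and linearly independent.
\end{proof}

\section{Some negative results}\label{S:negative}

We begin with two examples concerning Theorem \ref{t:generic}.

The exceptional set cannot be removed, and the constants need not be those given by Knoerr's theorem. Let $V(K)$ be the total mass of the atomic part of $S_{n-1}(K,\cdot)$. Taking the atomic part is a linear operation, so $V$ is a rigid motion invariant valuation. It is Borel, because the total mass of the atoms of size at least $1/m$ is upper semicontinuous in $K$. This valuation equals $2V_{n-1}$ on $\Pol$ and vanishes on $\X$.

Measurability cannot be omitted either. Let $\psi:\R\to\R$ be additive and discontinuous. Then $\psi\circ V_n$ is a rigid motion invariant valuation which is unbounded on the subsets of $B$. Suppose that it agreed with a continuous function on a residual set. The bodies with interior points form a space homeomorphic, through dilations, to $(0,\infty)\times\{V_n=1\}$. By the Kuratowski--Ulam theorem, $\psi$ would then have the Baire property on $(0,\infty)$, and so it would be continuous (see \cite{Kec}).

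Next we show how badly Theorem \ref{t:point} fails under translation invariance alone. Whether every continuous valuation on $\Pol$ extends continuously to $\K$ is stated as an open problem in \cite{HHW} and \cite[Remark 6.4]{KP}; see also the introduction of \cite{Kno}. The same example settles this question.

\begin{proposition}
Let $n\ge3$ and $1\le k\le n-2$. There is a translation invariant, $k$-homogeneous valuation on $\K$ which is continuous at every polytope and at every body of class $C^2_+$, and whose restriction to $\Pol$ has no continuous extension to $\K$.
\end{proposition}

\begin{proof}
Let $\Gamma=\{u\in\Sp:\ip u{e_n}\ge1/\sqrt2\}$ and $V(K)=S_k(K,\Gamma)$, where $S_k$ is the $k$-th area measure. By weak continuity, $V$ is continuous at every $K$ with $S_k(K,\partial\Gamma)=0$. This includes the bodies of class $C^2_+$, for which $S_k$ is absolutely continuous. It also includes the polytopes. Indeed, $S_k(P,\cdot)$ is a combination of restrictions of $\Hd^{n-1-k}$ to subsets of great spheres of dimension $n-1-k\ge1$, and each such sphere meets $\partial\Gamma$ in a null set.

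A continuous extension $\widetilde V$ of $V|_{\Pol}$ would satisfy
\[
S_k(K,\inte\Gamma)\le\widetilde V(K)\le S_k(K,\Gamma)
\]
for all $K$, again by weak continuity. Consider the cones $K_t=\conv\big((B\cap e_n^\perp)\cup\{te_n\}\big)$. For $t>1$, the set $\Gamma$ lies in the interior of the normal cone at the apex, so $\widetilde V(K_t)=0$. For $t<1$, the set $\inte\Gamma$ contains all the normals of the lateral surface. Hence $\widetilde V(K_t)$ is at least a fixed positive multiple of the integral, over this surface, of the elementary symmetric function of order $n-1-k$ of the principal curvatures. Since $n-2\ge n-1-k$ of these curvatures are positive, the integral has a positive limit as $t\to1$. So $\widetilde V$ is discontinuous at $K_1$, a contradiction.
\end{proof}

Finally, our proof of Theorem \ref{t:bounded} uses $G$ to move caps to distinct directions. We do not know whether translation invariance alone forces a Borel valuation on $\K$ to be bounded on bounded sets.

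\end{document}
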